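# Exact nucleation barrier of a dislocation-dipole in a one dimensional lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least energy needed to nucleate a dislocation-dipole is determined for the Frenkel-Kontorova chain with a piecewise-quadratic two-well potential. The minimum is taken over all continuous paths. The coupling and the width of the spinodal region are arbitrary, as is the stress within the metastable range. For a narrow spinodal region the barrier is given by one elementary formula, whose range of validity is sharp. In general it is a maximum of minima of explicit energies, with at most two candidates for each size of the dipole. The optimality results extend to a class of long-range interactions.

## Introduction

A stressed lattice leaves its homogeneous state by creating two dislocations of opposite sign. The activation energy of this event is a minimax over paths in an infinite dimensional space, so a calculation along a chosen path gives only an upper bound.

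Piecewise-quadratic versions of the Frenkel-Kontorova model go back to Weiner and Sanders [1] and Atkinson and Cabrera [2]. Elmer [3] constructed single fronts with several particles in the spinodal region. Landscapes along order parameter paths appear in [4, 5, 6], where [6] compares sequential and simultaneous transitions. The closest work is that of Sharma [7]. There, dipoles are constructed and the energy is evaluated along a path that adds one particle at a time to the second phase. This path is shown to beat one competitor, a simultaneous transition of two particles, and the overall barrier is estimated from a smooth envelope.

Minimax results are available in neighbouring settings. Hudson [8] treats the hop of a screw dislocation, and Berglund, Fernandez and Gentz [9] treat a finite unbiased quartic chain. Van Enter et al. [10] find the critical droplets of long-range Ising chains. Branches of localised lattice states are studied in [11], and scaling laws for long-range droplets in [12]. None of these gives the nucleation barrier of the model in [7].

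That barrier is found here. The main observation is that a dipole, compared with its mirror image, forces a slightly larger set of spinodal sites to have two unstable directions. As a result, every relevant saddle is ordered with respect to every stable dipole. The other tools are classical: rearrangement [13], duality for a difference of convex functions [14] with its associated descent iteration, connecting orbits of order-preserving maps [15], and Sturm oscillation [16].

Section 1 defines the model and the barrier, and Section 2 establishes the ordering. Section 3 solves the case of a narrow spinodal region. Section 4 lists the stable and saddle dipoles for a wide one, and Section 5 gives the general formula. A discussion and three appendices of derivations follow.

## 1. Lattice model

In the units of [7], let $\kappa>0$ be the structural constant, $\chi\in[0,1)$ the half-width of the spinodal region, and $\sigma\in(0,1-\chi)$ the stress. The onsite potential is $w(u)=\frac12(|u|-1)^2$ for $|u|\ge\chi$. For $|u|<\chi$ it is the concave parabola that makes $w$ continuously differentiable.

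Measure displacement from the homogeneous state by $v=u+1-\sigma\in\ell^2(\mathbb Z)$, and put $h:=1-\chi-\sigma>0$. The energy relative to that state is
$$E(v)=\sum_n\Big\{\tfrac12(v_{n+1}-v_n)^2+\kappa^2W(v_n)\Big\},\qquad W(v)=\tfrac12v^2-2\Phi(v),\tag{1.1}$$
$$\Phi(v):=\max_{0\le a\le1}\{a(v-h)-\chi a^2\}.$$
For $\chi>0$ the maximiser is $a(v)=\min\{1,(v-h)_+/(2\chi)\}$. Sites with $a=0$ are in the first phase. Sites with $0<a<1$ form the *spinodal set* $S$. Sites with $a=1$ are in the second phase and form the *core*.

The nucleation barrier is
$$\Gamma:=\inf\Big\{\max_tE(\gamma(t)):\ \gamma\in C([0,1],\ell^2),\ \gamma(0)=0,\ E(\gamma(1))<0\Big\}.\tag{1.2}$$

Let $\Delta$ be the second difference. The operator $G:=\kappa^2(\kappa^2-\Delta)^{-1}$ is convolution with
$$g_n=\tau q^{|n|},\qquad q^{-1}=\eta:=1+\frac{\kappa^2}2+\frac\kappa2\sqrt{\kappa^2+4},\qquad\tau:=\frac{1-q}{1+q}.\tag{1.3}$$
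With $\|v\|_*^2:=\kappa^2\langle v,G^{-1}v\rangle$,
$$E(v)=\tfrac12\|v\|_*^2-2\kappa^2\sum_n\Phi(v_n).\tag{1.4}$$
Equilibria are the fixed points of $Tv:=2Ga(v)$. This map is continuous and preserves the pointwise order.

Statements made "for the chain" use (1.3). All others hold for (1.4) with any even kernel whose Fourier transform is positive and which satisfies
$$g_0>g_1>g_2>\dots>0,\qquad\sum_ng_n=1.\tag{1.5}$$

Write $G_X$ for the restriction of $G$ to a finite set $X$. For given $g$ and $\sigma$, call $\chi>0$ *regular* if it is not an eigenvalue of any $G_X$ and no equilibrium has a particle at $u=\pm\chi$. Then $T$ is affine near each equilibrium.

**Remark 1.1.** All but countably many $\chi$ are regular. For a given core and spinodal set, $\alpha=a(v)$ solves
$$(\chi-G_S)\alpha=G\mathbf 1_{\rm core}-h/2\quad\text{on }S.\tag{1.6}$$
Thus each $u_n$ is a rational function of $\chi$ that is bounded at infinity, and it equals $\pm\chi$ only finitely often.

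The remaining values $\chi>0$ are covered by
$$\Gamma(\chi)=\lim_{\chi'\uparrow\chi}\Gamma(\chi').\tag{1.7}$$
This holds because $E$ is nonincreasing in $\chi$ and depends continuously on $\chi$, uniformly on each path.

## 2. Family of equilibria

Let $\chi$ be regular. Enumerate the sites as $(n_1,n_2,\dots)=(0,1,-1,2,-2,\dots)$ and set
$$K:=\{v\in\ell^2:\ v_{n_1}\ge v_{n_2}\ge\dots\ge0\}.$$
Consecutive sites of this list are exchanged by one of the reflections $n\mapsto-n$ and $n\mapsto1-n$. For either reflection $R$, let $H$ be the half-line of sites listed before their images. For $n\in H$,
$$(G\alpha)_n-(G\alpha)_{Rn}=\sum_{m\in H}(g_{n-m}-g_{n-Rm})(\alpha_m-\alpha_{Rm}),\tag{2.1}$$
and all the coefficients are positive. Hence $G$ and $T$ preserve $K$.

A *dipole* is an equilibrium with core $\{n_1,\dots,n_N\}$ and spinodal set $\{n_{N+1},\dots,n_L\}$, where $0\le N\le L$. Up to reflection it has the *pattern* $(j,N,l)$: a core of $N$ sites flanked by $j$ and $l$ spinodal sites, with $l\in\{j,j+1\}$. Every equilibrium in $K$ is a dipole. By (1.6), each pattern carries at most one dipole.

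The *index* of a finite set $X$ is the number of eigenvalues of $G_X$ above $\chi$. Adding a site raises it by zero or one. The index of a pattern or dipole is that of its spinodal set. It equals the Morse index, since the Hessian of $E$ is $\kappa^2(G^{-1}-\chi^{-1}\mathbf 1_S)$. Dipoles of index zero are called *stable*, and those of index one are called *saddles*. The homogeneous state counts as the stable dipole $(0,0,0)$.

**Lemma 1.**

(a) If a dipole has pattern $(j,N,l)$ with $N\ge1$, then the pattern $(j+1,N-1,j+1)$ has index at least two. If a dipole has $N=0$ and $L\ge1$, then a block of $L+1$ consecutive sites has index at least two.

(b) Stable dipoles and saddles belong to $K$.

(c) Let $y$ be a stable dipole and $z$ a dipole. If $N(z)\ge N(y)$, then $z\ge y$. If $N(z)<N(y)$ and $z$ has index at most one, then $z\le y$.

*Proof.* Suppose that a finitely supported $\delta\ne0$ is odd under a reflection and satisfies
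$$\langle\delta,G\delta\rangle\ge\chi\|\delta\|^2.\tag{2.2}$$
On its support, $G$ then has an odd eigenvector with eigenvalue above $\chi$, by regularity. The Perron eigenvector is even, so the support has index at least two.

(a) Let $z$ be the dipole and $\alpha=a(z)$. Let $R$ exchange $n_N$ and $n_{N+1}$. Then $\delta=\alpha-R\alpha$ is odd and nonzero, and it is supported in $\{n_N,\dots,n_{N+2j+1}\}$. Also $2G\delta=z-Rz$, while
$$(a(x)-a(x'))(x-x')\ge2\chi(a(x)-a(x'))^2.$$
Summation gives (2.2). If $N=0$, use instead the reflection that exchanges $n_L$ and $n_{L+1}$.

(b) Let $z$ be a dipole with $\alpha=a(z)\notin K$. For one of the two reflections, $\delta_n:=(\alpha_{Rn}-\alpha_n)_+$ is not identically zero on $H$. Where $\delta_n>0$, both $n$ and $Rn$ are spinodal, so $2\chi\delta_n=z_{Rn}-z_n$. By (2.1),
$$\chi\delta_n\le\sum_{m\in H}(g_{n-m}-g_{n-Rm})\delta_m.$$
The odd extension of $\delta$ therefore satisfies (2.2), and $z$ has index at least two. So index at most one implies $\alpha\in K$ and $z=2G\alpha\in K$.

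(c) In the first case $\delta=(a(y)-a(z))_+$ is supported in $S(y)$. On its support,
$$2\chi\delta\le y-z\le2G\delta.$$
Stability of $y$ forces $\delta=0$, and so $y\le z$.

In the second case $L(z)\le L(y)$. Otherwise $S(z)$ would contain the set of index at least two that (a) provides for $y$. Thus $(a(z)-a(y))_+$ is supported in $S(y)$, and the same argument applies. ∎

## 3. Optimal path in the energy landscape

### 3.1 Order parameters

For a finitely supported $\alpha$ with values in $[0,1]$, define
$$F(\alpha):=2\kappa^2\Big[h\sum_n\alpha_n+\chi\|\alpha\|^2-\langle\alpha,G\alpha\rangle\Big].\tag{3.1}$$
Completing the square in (1.4) gives
$$E(v)=\min_\alpha\big\{\tfrac12\|v-2G\alpha\|_*^2+F(\alpha)\big\}.\tag{3.2}$$
In particular $E(2G\alpha)\le F(\alpha)$. For $\chi>0$ the minimiser is $a(v)$, so
$$E(Tv)\le F(a(v))=E(v)-\tfrac12\|v-Tv\|_*^2.\tag{3.3}$$

Let $\alpha^*$ be the rearrangement of $\alpha$ that belongs to $K$. Theorem 371 of [13] gives $\langle\alpha,G\alpha\rangle\le\langle\alpha^*,G\alpha^*\rangle$ for every nonnegative, symmetrically decreasing kernel. Hence $F(\alpha^*)\le F(\alpha)$. Rearrangement is also order-preserving and nonexpansive in $\ell^2$. Therefore $\Pi v:=2G\,a(v)^*$ maps $\ell^2$ continuously into $K$, and
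$$E(\Pi v)\le E(v).\tag{3.4}$$

**Remark 3.1.** For $\chi>0$, any path $\gamma$ in (1.2) can be continued to arbitrarily negative energy without raising its maximum. Append the path $\gamma(1)+\tilde\gamma(t)$, where $\tilde\gamma$ is a distant translate of $\gamma$. As the distance grows, its energy tends to $E(\gamma(1))+E(\gamma(t))$, uniformly in $t$ by compactness of the path. Since $E(\gamma(1))<0$, the maximum is unchanged and the step can be repeated.

### 3.2 Transitions of one particle at a time

Put $p:=g_0-\chi$ and $\sigma_N:=2\sum_{n>N}g_n$. For $0\le x\le1$, let $\alpha^{N+x}$ equal $1$ on $n_1,\dots,n_N$, equal $x$ at $n_{N+1}$, and vanish elsewhere. From (3.1),
$$F(\alpha^{N+x})=F_N+2\kappa^2\big[(p+\sigma_N-\sigma)x-px^2\big],\qquad F_N:=2\kappa^2\sum_{i=0}^{N-1}(\sigma_i-\sigma).\tag{3.5}$$
Note that $F_N\to-\infty$.

**Theorem 1.** Let $0\le\chi\le g_0-g_1$, and let $N\ge0$ be the least integer with $\sigma>\sigma_N-g_{N+1}$. Then
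$$\Gamma=\Gamma_N:=F_N+\frac{\kappa^2}{2p}(p+\sigma_N-\sigma)^2.$$
For the chain the hypothesis is $\chi\le\tau(1-q)$, and
$$\Gamma=4\tau(1-\eta^{-N})-2\kappa^2\sigma N+\frac{\kappa^2}{2(\tau-\chi)}\Big(\tau-\chi+\frac{2\eta^{-N}}{\eta+1}-\sigma\Big)^2,\qquad N=\Big\lfloor\frac{\ln(1/\sigma)}{\ln\eta}\Big\rfloor.\tag{3.6}$$

*Proof.* First let $\chi>0$. Under a transfer of mass between $\alpha_n$ and $\alpha_m$, the second derivative of $F$ is $8\kappa^2(\chi-g_0+g_{n-m})\le0$. Such transfers therefore reduce the number of fractional entries to at most one without increasing $F$. Rearrangement then gives
$$E(v)\ge F(a(v))\ge F(\alpha^M),\qquad M=\sum_na(v_n).$$
Along the continued paths of Remark 3.1, $M$ varies continuously from zero to arbitrarily large values. So $\Gamma\ge\max_MF(\alpha^M)$. The path $M\mapsto2G\alpha^M$ gives the reverse inequality.

The vertex of the $i$th parabola (3.5) has height $\Gamma_i$, and
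$$\Gamma_{i+1}-\Gamma_i=2\kappa^2(\sigma_i-g_{i+1}-\sigma)(1-g_{i+1}/p).$$
The last factor is nonnegative, and $\sigma_i-g_{i+1}$ decreases with $i$. Hence the highest vertex occurs at $i=N$.

This vertex has $x\in[0,1]$ if $|\sigma_N-\sigma|\le p$. Indeed, $\sigma_N-\sigma<g_{N+1}\le p$. If $N\ge1$, minimality gives $\sigma-\sigma_N\le g_N\le p$. If $N=0$, then $\sigma<1-\chi=\sigma_0+p$.

For $\chi=0$ the same path gives the upper bound. The lower bound follows from $\Gamma(0)\ge\Gamma(\chi)$ on letting $\chi\downarrow0$. For the chain, $\sigma_i-g_{i+1}=q^{i+1}$, which yields (3.6). ∎

**Remark 3.2.** The range of $\chi$ is sharp. Let $0<p<g_1$ and $h\le2p$. Along the simultaneous path $\alpha=x\mathbf 1_{\{0,1\}}$, the function $F$ ends below zero. Its maximum is $\kappa^2h^2/(p+g_1)$, which is less than $\Gamma_0=\kappa^2h^2/(2p)$.

## 4. Equilibria in a model with a wide spinodal region

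Consider the chain with $\chi>\tau(1-q)$. Then $\chi>\tau^2=\kappa^2/(\kappa^2+4)$, so angles $\omega\in(0,\pi)$ and $\phi\in(0,\pi/2)$ are defined by
$$\sin\frac\omega2=\frac\kappa2\sqrt{\frac{1-\chi}\chi},\qquad\tan\phi=\tau\cot\frac\omega2.$$
Set
$$\theta_N^\pm:=\arg(e^{2i\phi}\pm q^N)\in(0,\pi),\qquad J_N:=\lfloor\theta_N^-/\omega\rfloor,\qquad\psi_j:=\frac{j\omega}2-\phi,$$
$$D(j,N,l):=\sin2\psi_j\sin2\psi_l-q^{2N}\sin j\omega\,\sin l\omega.$$
With $s:=\sigma/(1-\chi)$, also set
$$c_j:=\frac{\cos(j\omega/2)}{\cos\psi_j},\qquad d_j:=\frac{\sin(j\omega/2)}{\sin\psi_j},\qquad r_j:=c_jd_j,\qquad Q_j:=c_j+sd_j.$$
For a pattern $(j,N,l)$, let
$$C:=q^N\frac{Q_l-q^Nr_lQ_j}{1-q^{2N}r_jr_l},\qquad A:=c_j-sd_j+C\,\frac{\sin2\phi}{\sin2\psi_j},\tag{4.1}$$
$$b_n:=1-s+\frac{A\cos((n-\frac12)\omega-\phi)-(1-s)\cos((n-\frac12)\omega)}{\cos(\omega/2)}.\tag{4.2}$$
A prime on these quantities denotes the exchange of $j$ and $l$.

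**Theorem 2.** For the chain, let $\chi>\tau(1-q)$ be regular. Every nonzero dipole of index at most one has one of the following patterns.

1. A block of $\lfloor(\pi+2\phi)/\omega\rfloor$ spinodal sites with $N=0$. Its index is one.
2. $(J,N,J)$, where $N\ge1$ and $J=J_N=J_{N-1}$. Its index is zero if $J\omega<\theta_N^+$, and one otherwise.
3. $(J,N,J+1)$, where $N\ge1$, $J=J_N=J_{N-1}$ and $D(J,N,J+1)<0$. Its index is one.

A listed pattern $(j,N,l)$ carries a dipole exactly when
$$b_0<h,\qquad h<b_n<h+2\chi\quad(1\le n\le j),\qquad b_{j+1}>h+2\chi\quad(\text{if }N\ge1),\tag{4.3}$$
and the same conditions hold with $j$ and $l$ exchanged. The energy of that dipole is
$$\begin{aligned}\mathcal E(j,N,l)={}&\kappa^2\Big[\frac{j+l}2(1-\chi)(1-s)^2-2\sigma N\Big]\\&+2\tau\cos\phi\,\Big[c_j+c_l+s^2(d_j+d_l)-(CQ_j+C'Q_l)\cos\phi\Big].\end{aligned}\tag{4.4}$$

The proof is in Appendix A. The list does not depend on $\sigma$. The conditions (4.3) are linear in $\sigma$, and (4.4) is quadratic.

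## 5. Optimal sequence of transitions

By Lemma 1(c), the stable dipoles form an increasing sequence $0=z_0\le z_1\le\cdots$, with core sizes $0=N_0<N_1<\cdots$. If the sequence ends at $z_r$, put $N_{r+1}=\infty$ and $z_{r+1}=\infty$, a formal element above every configuration.

**Theorem 3.** For every regular $\chi$,
$$\boxed{\ \Gamma=\max_i\ \min\big\{E(z):\ z\text{ is a saddle dipole},\ N_i\le N(z)<N_{i+1}\big\}.\ }\tag{5.1}$$
Each inner set is finite and nonempty. The infimum (1.2) is attained by a path that visits the stable dipoles in order and on which no particle moves backwards.

For the chain with a wide spinodal region, Theorem 2 gives every term of (5.1). Together with (3.6) and (1.7), this determines $\Gamma$ for all $\kappa>0$, $0\le\chi<1$ and $0<\sigma<1-\chi$.

The proof uses the following facts, established in Appendix B. Let $\mathcal Z$ be the set of equilibria in $K$.

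**Lemma 2.**

(a) $L-N$ is bounded on $\mathcal Z$. Only finitely many members of $\mathcal Z$ have energy above any given level.

(b) For $v\in K$, either $T^mv$ converges to some $\Omega(v)\in\mathcal Z$, or $E(T^mv)\to-\infty$, in which case $\Omega(v):=\infty$. The map $\Omega$ preserves order, and $\{\Omega=\infty\}$ is open in $K$.

(c) Every $y\in\mathcal Z$ of positive index is joined to some $y^-\le y$ and $y^+\ge y$ by monotone paths on which $E\le E(y)$. Here $y^-$ is a stable dipole, and $y^+$ is a stable dipole or $\infty$. For $z\in\mathcal Z\setminus\{y\}$, the inequality $z\le y$ implies $z\le y^-$, and $z\ge y$ implies $z\ge y^+$.

(d) If there are finitely many stable dipoles, then $\mathcal Z$ is finite.

*Proof of Theorem 3.* Fix $i$ and define
$$U=\{v\in K:\Omega(v)\le z_i\},\qquad V=\{v\in K:\Omega(v)\ge z_{i+1}\},\qquad\Sigma=K\setminus(U\cup V).$$

*The set $\Sigma$ separates.* The sets $U$ and $V$ are disjoint. Each stable dipole attracts a neighbourhood, since the linear part $\chi^{-1}G\mathbf 1_S$ of $T$ has spectral radius below one there.

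Let $v\in U$. For a large fixed $m$ and all $v'\in K$ near $v$, the configuration $\max(T^mv',z_i)$ is near $z_i$ and is attracted to it. Hence $v'\in U$, and $U$ is open in $K$. The same argument with a minimum, together with Lemma 2(b), shows that $V$ is open.

The set $\mathcal Z\setminus V$ is finite, by Lemmas 1(c), 2(a) and 2(d). Since $E(v)\ge E(\Omega(v))$, the energy is bounded below on $K\setminus V$. Take any path in (1.2), continue it by Remark 3.1, and apply $\Pi$. The result starts in $U$ and ends in $V$, so it meets $\Sigma$. As $\Omega$ maps $\Sigma$ into $\Sigma\cap\mathcal Z$, inequality (3.4) gives
$$\Gamma\ge\min_\Sigma E=E(y)\quad\text{for some }y\in\Sigma\cap\mathcal Z.\tag{5.2}$$

*The minimiser is a saddle.* Suppose that $y$ has index at least two. Let $\xi_1>0$ and $\xi_2$ be the two leading eigenvectors of $G_S$, extended by zero. For small $\epsilon>0$ put
$$\alpha_t=a(y)+\epsilon(\xi_1\cos t+\xi_2\sin t).$$
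The gradient of $F$ at $a(y)$ vanishes on $S$, so $F(\alpha_t)<F(a(y))=E(y)$. The loop $2G\alpha_t^*$ therefore avoids $\Sigma$. It lies wholly in $U$ or wholly in $V$.

This loop is above $y$ at $t=0$ and below $y$ at $t=\pi$. Since $\Omega$ preserves order, $y\in U\cup V$, a contradiction. Thus $y$ has index at most one. As $y\in\Sigma$, Lemma 1(c) places it in the $i$th inner set of (5.1). This proves the lower bound.

*The bound is attained.* Let $z$ belong to the $i$th inner set. Lemma 1 gives $z\in K$ and $z_i\le z\le z_{i+1}$. Lemma 2(c) then forces $z^-=z_i$ and $z^+=z_{i+1}$.

Choose a saddle of least energy for each $i$ and join the corresponding paths. The result is monotone, and by Lemma 2(a,b) it reaches negative energy. Its energy never exceeds the right side of (5.1), in which the maximum is attained by Lemma 2(a). ∎

At low stress the formula simplifies further. Put
$$e_j:=2\tau c_j\cos\phi+\tfrac12\kappa^2(1-\chi)j.$$

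**Corollary.** For the chain, fix $\chi>\tau(1-q)$ with $2\phi/\omega\notin\mathbb Z$, and let $k=\lfloor2\phi/\omega\rfloor$. There is an integer $\bar N$ such that, for all small $\sigma$,
$$\Gamma=\max_{N\ge\bar N}\mathcal E(k,N,k+1).\tag{5.3}$$
With $\sigma_*:=\frac12(1+q)(1-\chi)c_kc_{k+1}$ and $x:=\log_\eta(\sigma_*/\sigma)$,
$$\Gamma=e_k+e_{k+1}-2\kappa^2\sigma\Big[k+\tfrac12+\lceil x\rceil+\frac{q^{\lceil x\rceil-x}}{1-q}\Big]+O(\sigma^2).\tag{5.4}$$

The proof is in Appendix C.

## 6. Discussion

Theorem 1 shows that the sequential mechanism of [7] is optimal among all paths when $\chi\le\tau(1-q)$. Formula (3.6) replaces the envelope estimate by the exact value. In this range the critical core size does not depend on $\chi$.

The parameters $\kappa=1/2$ and $\chi=3/20$, used for illustration in [7], lie outside this range. They satisfy $g_0-g_1<\chi<g_0-g_2$, so that $J_0=1$ and $J_1=0$. By Theorem 2, no stable dipole then has a one-particle core. The only possible saddle with $N<2$ has two particles in the spinodal region at once.

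The statement in [7] that stable equilibria contain no spinodal particle is correct for $\chi<\tau$. For $\chi>\tau$ one has $k\ge1$, and Appendix C exhibits stable dipoles with $2k$ such particles.

In (5.3) the critical configuration is asymmetric: one dislocation rests in its Peierls valley while the other crosses a crest. Accordingly, $\Gamma$ tends to $2e_k$ plus a single Peierls barrier $e_{k+1}-e_k$. Beyond the $\sigma\ln\sigma$ correction in (5.4), the coefficient of $\sigma$ is periodic in $\ln\sigma$.

Theorems 1 and 3 also apply to screw dislocations. Consider a harmonic square lattice in antiplane shear, with the potential $w$ on the bonds that cross one slip line. Minimising over the bulk at fixed slip gives (1.4) with $\kappa=1$ and
$$\hat g(\theta)=\frac1\pi\int_0^\pi\frac{\sin^2(t/2)}{\sin^2(t/2)+\sin^2(\theta/2)}\,dt.$$
This kernel is an average of kernels (1.3), so it satisfies (1.5).

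Smooth onsite potentials and the prefactor of the thermal nucleation rate are not treated here.

## Appendix A. Derivation of Theorem 2

**Transfer rules.** For a sequence $y$, assign to the bond $(n,n+1)$ the number
$$Z=\tfrac12(y_n+y_{n+1})+\tfrac i2(y_{n+1}-y_n)\cot\tfrac\omega2=P_+e^{i\phi}+P_-e^{-i\phi},\qquad P_\pm\in\mathbb R.$$
Crossing a site with $\Delta y=\kappa^2y$ replaces $(P_+,P_-)$ by $(\eta P_+,qP_-)$. Crossing a spinodal site, where $\Delta y=-4\sin^2(\omega/2)y$, multiplies $Z$ by $e^{-i\omega}$. Both rules follow by inserting the solutions $\eta^{\pm n}$ and $\cos(n\omega+\text{const})$.

**Indices.** The oscillation theorem for Jacobi operators [16, Ch. 4] is used in the following form. The number of negative eigenvalues of $-\Delta+\kappa^2(1-\chi^{-1}\mathbf 1_S)$ equals the number of sign changes of its null solution that decays at $-\infty$. For symmetric $S$, the same holds in the even and odd sectors, counting sign changes of the even or odd solution on the right half-line.

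Normalise the solution to be initially positive. The index is then even or odd according as the final $P_+$ is positive or negative. Regularity excludes $P_+=0$. Up to positive factors, the transfer rules give:

| Spinodal set | Final $P_+$ |
|---|---|
| block of $m$ sites | $\sin(2\phi-m\omega)$ |
| $(j,N,j)$, even or odd sector | $\sin(\theta_N^\pm-j\omega)$ |
| $(j,N,l)$ | $D(j,N,l)$ |

For the second row, $(P_+,P_-)$ is proportional to $(1,\pm q^N)$ on leaving the core. The first and third rows also show that the denominators in Section 4 do not vanish.

Increasing $m$ by one, or $j$ by one within a sector, is a negative rank-one perturbation. It raises the index by zero or one. Since $\omega<\pi$, parity now determines the index. It is
$$\#\{\nu\in\mathbb Z_{\ge0}:2\phi+\nu\pi<m\omega\}$$
for a block, and
$$\#\{\nu\in\mathbb Z_{\ge0}:\theta_N^\pm+\nu\pi<j\omega\}$$
for a sector. As $\theta_N^+<2\phi<\theta_N^-$, the pattern $(j,N,j)$ has index at most one exactly when $j\le J_N$. Its index is zero exactly when $j\omega<\theta_N^+$.

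Let a dipole $(j,N,l)$ with $N\ge1$ have index at most one. Its spinodal set contains that of $(j,N,j)$, so $j\le J_N$. Lemma 1(a) gives $j\ge J_{N-1}$. Since $\theta_N^-$ decreases with $N$, it follows that $j=J_N=J_{N-1}$.

The pattern $(J,N,J+1)$ has index at most two. Its index is at least one, because $(J+1)\omega>2\phi$. It therefore has index one exactly when $D<0$.

For a dipole of index at most one with $N=0$ and $m\ge1$ spinodal sites, Lemma 1(a) gives $m\omega<\pi+2\phi<(m+1)\omega$. Then $m\omega>2\phi$, so the index is one. This completes the list.

**Profiles.** The three quadratic branches of $W$ are stationary at $\bar v=0,\ 1-s,\ 2$. Their values there are $\bar W=0,\ \frac12(1-\chi)(1-s)^2,\ -2\sigma$.

Apply the transfer rules to $v-\bar v$ in each region, and record $Z$ for $y=v-(1-s)$. At the two ends of the left spinodal block,
$$Z=Ae^{i\phi}-(1-s)\qquad\text{and}\qquad Z=1+s-Be^{-i\phi}-Ce^{i\phi},$$
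with $A,B,C$ real. The second value is $e^{-ij\omega}$ times the first. With $\vartheta=j\omega/2$, this is equivalent to
$$\begin{aligned}(A+B)\cos\psi_j&=2\cos\vartheta-C\cos(\vartheta+\phi),\\(B-A)\sin\psi_j&=2s\sin\vartheta-C\sin(\vartheta+\phi).\end{aligned}\tag{A.1}$$
Hence $B=Q_j-r_jC$, and $A$ is as in (4.1). Crossing the core gives $C=q^NB'$ and $C'=q^NB$, which yield the formula for $C$.

The value of $y$ to the left of a bond is $\operatorname{Re}(Ze^{i\omega/2})/\cos(\omega/2)$. So $b_1,\dots,b_j$ are the displacements in the block, and $b_0,b_{j+1}$ are those of its neighbours. Thus (4.3) is necessary. It is also sufficient: $v$ decays geometrically outside the dipole, and $2-v$ has no positive interior maximum in the core.

**Energy.** On each branch, $W(v)=\bar W+\frac12(v-\bar v)W'(v)$. Using $\kappa^2W'(v)=\Delta v$ and summing by parts,
$$E=\kappa^2\sum_n\bar W_n+\tfrac12\sum_n(\bar v_{n+1}-\bar v_n)(v_{n+1}-v_n).$$
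The first sum gives the first line of (4.4). By (A.1), the left block contributes to the second term the amount
$$\tau\cos\phi\,[(1-s)A+(1+s)(B-C)]=2\tau\cos\phi\,[c_j+s^2d_j-CQ_j\cos\phi].$$
Adding the contribution of the right block proves (4.4). ∎

## Appendix B. Proof of Lemma 2

**Bounded spinodal sets.** The first claim is that, if $v^m\in K$ and $\|Tv^m-v^m\|\to0$, then $|S(v^m)|$ is bounded.

Suppose not. Pass to a subsequence on which these sizes diverge, and translate the leftmost spinodal site to the origin. A further subsequence converges pointwise to a bounded nondecreasing solution of $v=2Ga(v)$. It satisfies $v_{-1}\le h$, and $h\le v_n\le h+2\chi$ for $n\ge0$. Its limit at $+\infty$ must be $v_\infty=h/(1-\chi)>h$.

The sequence $y=v_\infty-v=2G(a(v_\infty)-a(v))$ is strictly positive. On any block $X\subset\{n\ge0\}$ it satisfies $\chi y\ge G_Xy$. Pairing with the Perron vector shows that the largest eigenvalue of $G_X$ is at most $\chi$. But testing with a constant vector shows that this eigenvalue tends to $1$ as the block grows. This contradiction proves the claim.

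**(a)** The claim bounds $L-N$ on $\mathcal Z$. For $\alpha\in K$ with $N$ entries equal to one and $|S|$ fractional entries, positivity of $g$ gives
$$F(\alpha)\le F_N+2\kappa^2|S|.\tag{B.1}$$
Since $F_N\to-\infty$ and each pattern carries at most one dipole, (a) follows.

**(b)** Suppose that $E(T^mv)$ is bounded below. By (3.3), the steps of the iteration tend to zero. The claim bounds the spinodal sets, and (B.1) bounds the cores. The orbit is therefore precompact, and its limit points lie in a finite set of equilibria. As the steps tend to zero, it converges.

An orbit in $K$ that lies below a convergent orbit is bounded, and so has bounded energy. Thus $\Omega$ preserves order.

If $\mathcal Z$ is finite, then $\Omega(v)=\infty$ exactly when some iterate has energy below $\min_{\mathcal Z}E$. This is an open condition. If $\mathcal Z$ is infinite, its cores are unbounded. Every $Tv$ then lies below a member of $\mathcal Z$, and $\{\Omega=\infty\}$ is empty.

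**(c)** Let $\xi>0$ be the Perron vector of $G_{S(y)}$, with eigenvalue $\Lambda>\chi$. Set
$$y_\epsilon:=2G(a(y)+\epsilon\xi).$$
For small $|\epsilon|$ this belongs to $K$. Only a tie between spinodal sites $n$ and $Rn$ could prevent it. By (2.1), such a tie makes $y$, and hence $\xi$, symmetric under $R$.

For small $|\epsilon|$ one also has $E(y_\epsilon)\le E(y)$ and $Ty_\epsilon=y_{\epsilon\Lambda/\chi}$. The orbit of $y_\epsilon$ is therefore increasing for $\epsilon>0$ and decreasing for $\epsilon<0$. The limits $y^\pm:=\Omega(y_{\pm\epsilon})$ do not depend on the small $\epsilon>0$. By (3.2), $E\le E(v)$ on the segment from $v$ to $Tv$. The polygons through $y$ and these orbits are the required paths.

Let $z\in\mathcal Z\setminus\{y\}$ be ordered with respect to $y$. The order is strict at every site, because $g>0$. Thus $a(z)$ and $a(y)$ are strictly ordered on $S(y)$, and the order persists for $y_\epsilon$ and its iterates.

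It remains to show that a finite limit $y^\pm$ is stable. This is clear if its spinodal set is empty. Otherwise let $\xi'$ and $\Lambda'$ be the Perron vector and eigenvalue of that set. By induction, using $g>0$, the iterates stay strictly on one side of $y^\pm$ at every site. The number $\langle\xi',T^my_{\pm\epsilon}-y^\pm\rangle$ is thus nonzero and tends to zero. For large $m$ it is multiplied by $\Lambda'/\chi$ at each step. Hence $\Lambda'<\chi$.

**(d)** If $\mathcal Z$ is infinite, its cores are unbounded and $\Omega$ is always finite. By (c), every member lies below a stable dipole. So there are infinitely many stable dipoles. ∎

## Appendix C. The limit of low stress

**Existence of the dipoles.** Since $\theta_N^\pm\to2\phi$, for large $N$ Theorem 2 lists exactly the stable pattern $(k,N,k)$ and the saddle pattern $(k,N,k+1)$.

To check (4.3), first put $s=0$ and $q^N=0$. For $j\in\{k,k+1\}$ one has $|\psi_j|<\omega/2$, and
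$$b_n=1+\frac{\sin\phi}{\cos\psi_j\cos(\omega/2)}\sin\Big(\Big(n-\frac{j+1}2\Big)\omega\Big).$$
The identity $1-\chi=(1-\tau^2)\cos^2\phi$ gives
$$b_0=(1-\chi)\frac{1-\tan\phi\tan\psi_j}{1+\tau},\qquad b_1=(1-\chi)\frac{1-\tan\phi\tan\psi_j}{1-\tau}.$$
As $|\tan\phi\tan\psi_j|<\tau$, it follows that $b_0<1-\chi<b_1$. Also $b_{j+1-n}=2-b_n$, and $b_1,\dots,b_j$ increase because $(j-1)\omega<\pi$.

So (4.3) holds strictly. Both dipoles therefore exist for all $N\ge\bar N$ and all small $\sigma$, locally uniformly in $\chi$. For regular $\chi$, Theorem 3 now gives the inequality $\ge$ in (5.3).

**The initial part of the path.** Write $F=F^0-2\kappa^2\sigma\sum_n\alpha_n$, where
$$F^0(\alpha)=2\kappa^2(1-\chi)\sum_n\alpha_n(1-\alpha_n)+\kappa^2\sum_{n,m}g_{n-m}(\alpha_n-\alpha_m)^2\ge0.$$
Letting $N\to\infty$ in $\mathcal E(j,N,j)$ at $\sigma=0$ shows that the single front with $j$ spinodal sites has $F^0=e_j$. The tangent subtraction formula gives
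$$e_{k+1}-e_k=-\tfrac12\kappa^2(1-\chi)\tan\psi_k\tan\psi_{k+1}>0.$$

The $(k+1)$-site front is a stationary point of the quadratic $F^0$ on the cube of its spinodal variables. That cube contains two consecutive translates of the $k$-site front. On the segments from the stationary point to them, $F^0\le e_{k+1}$. A decreasing front $\rho^t$ can thus be moved continuously along the lattice with $F^0(\rho^t)\le e_{k+1}$.

Fix an increasing $k$-site front $\beta$. The minimum-maximum inequality familiar from Aubry-Mather theory reads
$$F^0(\min(\beta,\rho^t))+F^0(\max(\beta,\rho^t))<F^0(\beta)+F^0(\rho^t).$$
It holds weakly term by term, and strictly for pairs $n\ll0\ll m$. Over a compact interval of $t$, the profile $\min(\beta,\rho^t)$ passes from zero to the pattern $(k,\bar N,k)$. On the cube of that pattern, $F$ is convex and is minimised by the stable dipole.

That dipole is therefore reached with energy at most $e_k+e_{k+1}-\epsilon_0$. Here $\epsilon_0>0$ is independent of small $\sigma$ and locally uniform in $\chi$. Continue from it along the paths of Theorem 3. By (C.1) below, the right side of (5.3) tends to $e_k+e_{k+1}$ as $\sigma\to0$. This proves (5.3) for regular $\chi$, and (1.7) gives the remaining values.

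**Expansion.** From (4.4),
$$\mathcal E(k,N,k+1)=e_k+e_{k+1}-2\kappa^2\Big[\sigma\big(N+k+\tfrac12\big)+\frac{\sigma_*q^N}{1-q}\Big]+O(\sigma^2+q^{2N}).\tag{C.1}$$
Take $\bar N$ so large that the $O(q^{2N})$ error is at most half the term in $q^N$. Comparison with $N=\lceil x\rceil$ then shows that a maximiser has $q^N=O(\sigma)$, so the error there is $O(\sigma^2)$. The bracket has increments $\sigma-\sigma_*q^N$ and is least at $N=\lceil x\rceil$. This gives (5.4). ∎
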